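# Optomechanical steady states at sublinear cost from a phase-space preconditioner

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a preconditioner for the Liouvillian of a driven optomechanical system that provably gives the steady state in fewer operations than the density matrix has entries. With $N$ phonon states, a residual $\delta$ is reached in $N^{3/2}\,\mathrm{polylog}(N/\delta)$ operations. This holds when the cavity cutoff, the Hamiltonian parameters, the cavity loss rate and the decoherence rate of the highest phonon state are bounded. By comparison, sparse LU factorization needs order $N^3$ operations under every symmetric reordering, and the leading iterative method needs order $N^3$ per iteration. Neither the drive nor the coupling has to be weak, and the condition number enters only through its logarithm. We also show that the exponent $3/2$ is optimal for any method that returns the state in the Fock basis.

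## I. INTRODUCTION

A mechanical oscillator that couples strongly to single photons can settle into a self-oscillating state with a negative Wigner function [1–3]. The most nonclassical of these states occupy several limit cycles at once. They extend over many phonon levels, and slow switching between the cycles makes them hard to reach by time evolution.

In the frame of the pump, and in units where $\hbar$ and the mechanical frequency equal one, the Hamiltonian is

$$
H=-\Delta\hat n+b^\dagger b+g_0\hat n(b+b^\dagger)+E(a+a^\dagger),\qquad \hat n=a^\dagger a. \tag{1}
$$

Here $a$ and $b$ are the cavity and mechanical modes, $\Delta$ is the detuning, $g_0$ the coupling and $E$ the pump amplitude. The cavity decays at rate $\kappa$. The oscillator is damped at rate $\Gamma=1/Q_m$ by a bath with occupation $n_{\rm th}$. One keeps $N_c$ photon states and $N$ phonon states, typically with $N\gg N_c$.

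Nation, Johansson, Blencowe and Rimberg [1] found numerically that reverse Cuthill–McKee reordering stabilizes incomplete LU (iLU) preconditioners for this problem. Later work treated other systems [4] and reused factorizations across parameter sweeps [5]. The strongest general method we know of is due to Beugnot, Gregory, Robin and Tilloy [6]. It inverts the no-jump part of the Liouvillian at a cost $O(N_c^3N^3)$ per iteration, and outperforms iLU in their benchmarks. For a shifted Liouvillian they prove geometric convergence at a system-dependent rate. All of these methods work with all $N_c^2N^2$ entries of the density matrix, so none can cost less than order $N^2$.

Here we show that the linear system of Ref. [1] can be solved in $N^{3/2}$ operations, up to logarithmic factors. Off-resonant coherences are removed by a convergent series, which leaves about $N$ unknowns. In a frame of coherent states these unknowns sit on a disk of radius $\sqrt N$ and interact only over short distances. A planar problem of this size can be factored directly in about $N^{3/2}$ operations, however slow the switching between limit cycles.

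Several of our tools are known. Discarding off-resonant coherences in the polaron basis [7] is a partial secular approximation (see, e.g., Ref. [8]); we sum the corrections to it. We also use the frame expansions of Daubechies, Grossmann and Meyer [9], the sparsity of propagators in wave-packet frames [10], regularized frame approximation [11], auxiliary boundary sources [12], matrix probing [13] and nested dissection [14]. What is new is the reduction of the Liouvillian to a short-range planar problem, its fast assembly, and the resulting bounds.

Section II states the problem and the results. Section III constructs the preconditioner. Section IV bounds its cost and proves optimality, and Sec. V discusses extensions and limitations.

## II. STEADY STATE SOLUTION METHODS

The Liouvillian is

$$
\mathcal L\rho=-i[H,\rho]+\kappa\mathcal D[a]\rho+\Gamma(1+n_{\rm th})\mathcal D[b]\rho+\Gamma n_{\rm th}\mathcal D[b^\dagger]\rho, \tag{2}
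$$

with $\mathcal D[O]\rho=O\rho O^\dagger-\frac12\{O^\dagger O,\rho\}$. As in Ref. [1], $a$ and $b$ in $\mathcal L$ are truncated to the states $|n,j\rangle$ with $n<N_c$ and $j<N$. We call the space of matrices on these states the *box*. With $\sigma_0=|0,0\rangle\langle0,0|$, every steady state solves

$$
\tilde{\mathcal L}\rho_{\rm ss}=\sigma_0,\qquad \tilde{\mathcal L}X=\mathcal LX+\sigma_0\operatorname{Tr}X. \tag{3}
$$

The map $\tilde{\mathcal L}$ is invertible exactly when the steady state is unique. We use the Hilbert–Schmidt norm for matrices and the induced norm for maps.

Reordering alone cannot make a direct solution of Eq. (3) cheap. For $g_0\ne0$ and $N_c\geq 2$, the entries with one photon on each side form an $N\times N$ grid in the graph of $\tilde{\mathcal L}$. Sparse elimination on such a grid takes $\Omega(N^3)$ operations and $\Omega(N^2\log N)$ storage under every symmetric ordering [14,15].

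To state our bounds, put $\gamma=|g_0|N_c$ and

$$
\lambda=1+|\Delta|N_c+\gamma^2+4|E|\sqrt{N_c}+2\kappa N_c+2\Gamma(2n_{\rm th}+1)N. \tag{4}
$$

The notation $\tilde O(\cdot)$ hides a fixed polynomial in $N_c$, $\lambda$ and $\log(N/\delta)$. We count exact arithmetic operations, including square roots and exponentials.

The quantity $\Gamma(2n_{\rm th}+1)N$ is the scale of the decoherence rate of the highest phonon state. It is below $0.4$ in all the benchmarks of Fig. 4 of Ref. [1]. It stays bounded when $N$ grows in proportion to $Q_m$ at fixed temperature.

**Theorem 1.** *For any parameters, $N\ge2$ and $0<\delta\le1/2$, one can construct in $\tilde O(N^{3/2})$ operations and $\tilde O(N)$ memory a linear map $\mathcal M$ with*

$$
\|\tilde{\mathcal L}\mathcal M\tilde{\mathcal L}-\tilde{\mathcal L}\|\le\delta. \tag{5}
$$

*Evaluating $\mathcal M\sigma_0$ takes $\tilde O(N^{3/2})$ operations. Evaluating $\mathcal M$ on an arbitrary matrix takes $\tilde O(N^2)$.*

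Since $\|\rho_{\rm ss}\|\le1$, the matrix $\mathcal M\sigma_0$ solves Eq. (3) with residual at most $\delta$, whatever the spectral gap. If the steady state is unique, take $\delta\le\varepsilon/\|\tilde{\mathcal L}^{-1}\|$ with $\varepsilon<1$. Then

$$
\|\mathcal M\sigma_0-\rho_{\rm ss}\|\le\varepsilon,\qquad \|1-\tilde{\mathcal L}\mathcal M\|\le\varepsilon .
$$

GMRES preconditioned by $\mathcal M$ therefore has relative residual at most $\varepsilon^q$ after $q$ steps, for any right-hand side and any restart length.

**Theorem 2.** *Let $N_c=2$, $g_0=\kappa=1$, $\Delta=0$, $n_{\rm th}=N$, $\Gamma=N^{-4}$ and $E=N^{-7}$. For large $N$ we have $\lambda=O(1)$ and $\|\tilde{\mathcal L}^{-1}\|=O(N^6)$, and $\Omega(N^{3/2})$ Fock-basis entries of $\rho_{\rm ss}$ exceed $N^{-9}$ in modulus.*

On this family, any method that lists the steady state to accuracy $N^{-9}$ needs $\Omega(N^{3/2})$ operations. Theorem 1 does so in $N^{3/2}\,\mathrm{polylog}\,N$.

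## III. PRECONDITIONING STRATEGY

### A. Conventions

The construction has two integer parameters. The first is the order of a series, $p=\lceil C\log(NN_c\lambda/\delta)\rceil$, with $C$ a large absolute constant. The second, $x\ge1$, sets where Gaussian tails are cut.

We call a quantity *moderate* if it is at most $(2x)^A$, where $A=\tilde O(1)$ does not depend on $x$. We call it *negligible* if it is at most a moderate multiple of $e^{-x^2/2}$. Errors in linear operations are measured relative to the norm of the input. We will eventually choose $x=\tilde O(1)$, so powers of $x$ can be absorbed in operation counts.

Let $D(u)$ be the displacement operator and $|\psi_u\rangle=D(u)|0\rangle$ a coherent state. For $r>0$ write $\pi_j(r)=\langle j|\psi_r\rangle=e^{-r^2/2}r^j/\sqrt{j!}$. Stirling's bounds and the inequalities $2(1-y^{-1/2})\le\ln y\le y-1$ give

$$
\frac{e^{-(j-r^2)^2/r^2}}{e\sqrt{j+1}}\le\pi_j(r)^2\le e^{-(\sqrt j-r)^2}. \tag{6}
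$$

A Fock state is a superposition of coherent states on a circle,

$$
|j\rangle=\frac1{\pi_j(\sqrt j)}\int_0^{2\pi}e^{-ij\phi}\,|\psi_{\sqrt je^{i\phi}}\rangle\,\frac{d\phi}{2\pi}. \tag{7}
$$

Hence, for $|\alpha|\le\gamma$,

$$
|\langle j'|D(\alpha)|j\rangle|\le2(j+1)^{1/4}\exp\!\left[-\tfrac12\left(|\sqrt{j'}-\sqrt j|-\gamma\right)_+^2\right]. \tag{8}
$$

Such a displacement therefore changes $\sqrt j$ by at most $\gamma+x$, up to a negligible error. The tails of Eqs. (6) and (8) remain negligible when weighted by a fixed polynomial in the phonon number.

### B. Removing off-resonant coherences

Consider a map $\mathcal K+\mathcal V$, where $\mathcal K$ has eigenvalues $-ik$, $k\in\mathbb Z$, with orthogonal eigenprojections $\mathcal P_k$. For an integer $k_0\ge2\|\mathcal V\|$, define

$$
\mathcal P=\sum_{|k|<k_0}\mathcal P_k,\qquad
\mathcal S=\sum_{|k|\ge k_0}\frac{\mathcal P_k}{-ik},\qquad
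\mathcal E=\sum_{q=0}^{p-1}(-\mathcal S\mathcal V)^q. \tag{9}
$$

Then $\|\mathcal S\mathcal V\|\le1/2$ and $\|\mathcal E\|\le2$. Because $\mathcal S\mathcal K=1-\mathcal P$, we have $(1+\mathcal S\mathcal V)X=\mathcal PX+\mathcal S(\mathcal K+\mathcal V)X$. Applying $\mathcal E$ gives

$$
\big\|X-\mathcal E\mathcal PX-\mathcal E\mathcal S(\mathcal K+\mathcal V)X\big\|\le2^{-p}\|X\|. \tag{10}
$$

We use this estimate twice.

*Bare splitting.* On the box take $\mathcal K'=-i[b^\dagger b,\cdot]$ and $\mathcal V'=\mathcal L-\mathcal K'$. Primes mark the maps (9) for this choice. Since $\|\mathcal D[O]\|\le2\|O\|^2$, we have $\|\mathcal V'\|\le\lambda+4\gamma\sqrt N$, and we set $k_0'=\lceil2\lambda+8\gamma\sqrt N\rceil$. The map $\mathcal V'$ changes the difference $j-j'$ of the two phonon indices by at most one. So $\mathcal E'\mathcal P'X$ is a band matrix, supported on

$$
|j-j'|<w,\qquad w=k_0'+p=\tilde O(\sqrt N). \tag{11}
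$$

*Polaron splitting.* Now let the phonon number be unrestricted, and put

$$
U=\sum_n|n\rangle\langle n|\otimes D(-g_0n),\qquad
K=Ub^\dagger bU^\dagger=(b+g_0\hat n)^\dagger(b+g_0\hat n).
$$

Take $\mathcal K=-i[K,\cdot]$. Let $\mathcal V$ consist of $-i[-\Delta\hat n-g_0^2\hat n^2+E(a+a^\dagger),\cdot]$ and the three dissipators of Eq. (2), in which $b$ remains truncated. Then $\|\mathcal V\|\le\lambda$, and we set $k_0=\lceil2\lambda\rceil$. Unprimed maps refer to this choice from now on. The coupling term of size $\sqrt N$ is now part of $\mathcal K$, so only $\tilde O(1)$ values of $k$ are resonant.

For $X$ in the box, $\mathcal K+\mathcal V$ differs from $\mathcal L$ by a source at the truncation wall:

$$
(\mathcal K+\mathcal V)X=\mathcal LX+Y,\qquad
Y=-ig_0\sqrt N\left(\hat n|N\rangle\langle N-1|X-X|N-1\rangle\langle N|\hat n\right). \tag{12}
$$

### C. The trial space

We use two kinds of matrices $F_\mu$. The *frame elements* are

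$$
F_\mu=\mathcal P_k\!\left(U|n,\psi_r\rangle\langle n',\psi_\zeta|U^\dagger\right),\qquad \zeta=re^{2\pi im/m_r}. \tag{13}
$$

Here $n,n'<N_c$ and $|k|<k_0$. The radius takes the values $r=1,\dots,R$, where $R=\lceil\sqrt N+\gamma\rceil+x$, and $0\le m<m_r=4rx+x^2$. We regard $\zeta_\mu=\zeta$ as the position of the element and write $r_\mu=r$. Each unit square of the plane contains $\tilde O(1)$ elements, and there are $\tilde O(N)$ in all.

The *wall elements* are $\mathcal S(|n,N\rangle\langle n',j|)$ and $\mathcal S(|n,j\rangle\langle n',N|)$ with $\max(0,N-w)\le j<N$. There are $\tilde O(\sqrt N)$ of them, and we assign them $r_\mu=\sqrt N$.

Let $\Pi$ discard the entries outside the box. Define the trial map $T$ and the particular solution $\mathcal J$ by

$$
Tc=\Pi\mathcal E\sum_\mu c_\mu F_\mu,\qquad
\mathcal JZ=\mathcal E'\mathcal S'Z+\Pi\mathcal E\mathcal S\,(Z-\mathcal L\mathcal E'\mathcal S'Z). \tag{14}
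$$

Both have moderate norm.

**Lemma 1.** *For every $X$ in the box with $\|X\|=1$, there is a vector $c$ of moderate norm such that*

$$
\|X-\mathcal J\mathcal LX-Tc\|\le(3+\|\mathcal L\|)\,2^{-p}+\text{negligible}. \tag{15}
$$

*Proof.* Put $Z=\mathcal LX$, $X_1=\mathcal E'\mathcal S'Z$ and $X_b=\mathcal E'\mathcal P'X$. The bare splitting gives $\|X-X_1-X_b\|\le2^{-p}$ and $\|X_b\|\le2$. In particular, $\mathcal LX_b$ is within $2^{-p}\|\mathcal L\|$ of $Z-\mathcal LX_1$.

Now apply Eq. (10) to $X_b$ with the polaron splitting. Using Eq. (12) and $\|\mathcal E\mathcal S\|\le1$, we obtain

$$
\|X-\mathcal JZ-\Pi\mathcal E(\mathcal PX_b+\mathcal SY)\|\le(3+\|\mathcal L\|)2^{-p},
$$

where $Y$ is the wall source of $X_b$. By Eq. (11), $\mathcal SY$ is a combination of wall elements with a coefficient vector of norm at most $4\gamma\sqrt N$.

It remains to expand $\mathcal PX_b$ in frame elements. Work in the basis $U|n,j\rangle$ and fix $n,n',k$. Let $y_j$ be the entry of $\mathcal PX_b$ at $(j+k,j)$, where $j,\,j+k\ge0$. By Eq. (8), the part with $j\ge R^2$ is negligible. The corresponding entry of the element (13) is

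$$
\pi_{j+k}(r)\,\pi_j(r)\,e^{-2\pi ijm/m_r}. \tag{16}
$$

Consider the block $(r-1)^2\le j<r^2$. On it, both $j$ and $j+k$ lie within $(k_0+2)r$ of $r^2$. The lower bound in Eq. (6) then shows that $1/(\pi_{j+k}\pi_j)$ is moderate.

Take the $m_r$-periodic sequence that equals $y_j/(\pi_{j+k}\pi_j)$ on the block and vanishes on the other residues. Use its discrete Fourier coefficients, which are moderate, as the $c_\mu$. The resulting sum of frame elements reproduces $y_j$ exactly on the block.

Its only other entries are periodic copies, at $j'=j+qm_r$ with $q\ne0$. The choice $m_r=4rx+x^2$ ensures $|\sqrt{j'}-r|\ge x$ for all of these, so they are negligible by Eq. (6). Summing over $r,n,n',k$ completes the proof. ∎

### D. The preconditioner

Write $\mathcal AX=(\mathcal LX,\operatorname{Tr}X)$, so that $\|\tilde{\mathcal L}X\|\le\sqrt2\|\mathcal AX\|$. Define $G=(\mathcal LT)^\dagger\mathcal LT$ and $t=T^\dagger\mathbb I$, so that $(\mathcal AT)^\dagger\mathcal AT=G+tt^\dagger$. Set $\eta=e^{-x^2/10}$.

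For a right-hand side $W$, put

$$
Z=W-\sigma_0\operatorname{Tr}W,\qquad z=(Z,\operatorname{Tr}W)-\mathcal A\mathcal JZ,
$$

and define

$$
\mathcal MW=\mathcal JZ+Tc_\eta,\qquad
c_\eta=(G+tt^\dagger+\eta^2)^{-1}(\mathcal AT)^\dagger z. \tag{17}
$$

The vector $c_\eta$ minimizes $\|\mathcal ATc-z\|^2+\eta^2\|c\|^2$. For the steady state, $W=\sigma_0$ gives $Z=0$, so

$$
\mathcal M\sigma_0=T\,(G+tt^\dagger+\eta^2)^{-1}t. \tag{18}
$$

To verify Eq. (5), let $W=\tilde{\mathcal L}X$ with $\|X\|=1$. Since $\mathcal L X$ is traceless, $Z=\mathcal LX$ and $z=\mathcal A(X-\mathcal JZ)$. Comparing $c_\eta$ with the vector $c$ of Lemma 1 gives

$$
\|\mathcal A(\mathcal MW-X)\|\le\|\mathcal ATc-z\|+\eta\|c\|
\le\|\mathcal A\|(3+\|\mathcal L\|)2^{-p}+\text{moderate}\times\eta. \tag{19}
$$

In Sec. IV we compute $\mathcal J$, $T$, $T^\dagger$, $t$ and $G$ with negligible errors. Once these errors are small compared with $\eta^2$, they change the inverse in Eq. (17) by at most $\eta^{-4}$ times a negligible quantity. Since $\eta^{-4}e^{-x^2/2}=\eta$, they only enlarge the moderate factor in Eq. (19).

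The norms of $\mathcal A$ and $\mathcal L$ are bounded by fixed polynomials in $N$, $N_c$ and $\lambda$. Our choice of $p$ therefore makes the first term of Eq. (19) smaller than $\delta/4$. The second term is at most $(2x)^Ae^{-x^2/10}$. Some $x=\tilde O(1)$ brings it below $\delta/4$ and makes the errors just mentioned smaller than $\eta^2/2$. This proves Eq. (5) for the computed map.

## IV. COMPUTATIONAL COST

### A. Sparsity

We say that a matrix lies in the *window* $\mathcal W(r,s)$ if its Fock entries vanish unless both $\sqrt j$ and $\sqrt{j'}$ are within $s$ of $r$. Set

$$
d=w/\sqrt N+3p(\gamma+x)=\tilde O(1).
$$

Call an index $\mu$ *interior* if $r_\mu\le\sqrt N-d$, and say that it belongs to the *rim* if $r_\mu>\sqrt N-3d$. The two sets overlap. The rim contains the wall elements and has $\tilde O(\sqrt N)$ members.

**Lemma 2.**

*(a) If $c$ is supported on indices with $r_\mu=r$, then $Tc$ and $\mathcal LTc$ lie in $\mathcal W(r,d)$, up to a negligible error.*

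*(b) The entry $G_{\mu\nu}$ is negligible unless both indices are in the rim, or both are interior and $|\zeta_\mu-\zeta_\nu|\le6d$.*

*Proof.* (a) The maps $\mathcal V$ and $\mathcal L$ widen a window by at most 1. The map $\mathcal S$ is an entrywise multiplication between two conjugations by $U^{\pm1}$. By Eq. (8), it widens a window by at most $2(\gamma+x)$.

By Eqs. (6), (8) and (16), each $F_\mu$ starts in a window of half-width $w/\sqrt N+2(\gamma+x)$. It is then acted on by at most $p-1$ factors $\mathcal S\mathcal V$ and one factor $\mathcal L$. The final half-width is at most $d$.

(b) Suppose that $\mu$ is outside the rim. If $\nu$ is not interior, then $r_\nu-r_\mu>2d$, and the windows in (a) are disjoint. It remains to treat two interior indices.

Associate with $\zeta$ the orbit $\{(|\zeta|e^{i\theta},\zeta e^{i\theta}):\theta\in\mathbb R\}$ in $\mathbb C^2$, where we use the maximum norm. A *tube of width $s$* around $\zeta$ is a superposition of matrices $|n,\psi_u\rangle\langle n',\psi_{u'}|$ in which every $(u,u')$ is within $s$ of this orbit. The complex measure defining the superposition must have moderate total variation. We follow the width through the construction.

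First, $U$ shifts a coherent amplitude by $-g_0n$. Also, $\mathcal P_k$ is an average of the maps $e^{\theta\mathcal K}$ against a phase factor. Hence $F_\mu$ is a tube of width $\gamma$ around $\zeta_\mu$.

Second, up to a phase,

$$
e^{-iK\theta}|n,\psi_u\rangle=|n,\psi_v\rangle,\qquad v=ue^{-i\theta}+g_0n(e^{-i\theta}-1).
$$

We can write $\mathcal S=\int_0^{2\pi}f(\theta)e^{\theta\mathcal K}d\theta$, where Parseval's identity gives $\|f\|_{L^1}\le(\sum_{k\ne0}k^{-2})^{1/2}<2$. So $\mathcal S$ increases the width by at most $2\gamma$.

Third, let $\mathcal V^\infty$ and $\mathcal L^\infty$ be $\mathcal V$ and $\mathcal L$ with $b$ untruncated. We have

$$
b|\psi_u\rangle=u|\psi_u\rangle,\qquad b^\dagger|\psi_u\rangle=\bar u|\psi_u\rangle+D(u)|1\rangle.
$$

By Eq. (7), the last vector is a superposition, of total weight $\sqrt e$, of coherent states at distance 1 from $u$. After normal ordering, each term of $\mathcal V^\infty$ or $\mathcal L^\infty$ applies at most one $b^\dagger$ to each of the two coherent states. These maps therefore increase the width by at most 1. They multiply the total variation by at most a fixed polynomial in $N_c$, $\lambda$ and the amplitudes.

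It follows that $\mathcal L^\infty\sum_{q<p}(-\mathcal S\mathcal V^\infty)^qF_\mu$ and all intermediate matrices are tubes of width at most $p(2\gamma+1)\le d-x-1$. Since $\mu$ is interior, all their amplitudes have modulus at most $\sqrt N-x-1$.

The differences $\mathcal V-\mathcal V^\infty$ and $\mathcal L\Pi-\mathcal L^\infty$ annihilate all entries with $j,j'\le N-2$, and their coefficients grow polynomially in $j,j'$. By Eq. (6), they give negligible results on these tubes. We now use

$$
(\mathcal S\mathcal V)^q-(\mathcal S\mathcal V^\infty)^q=\sum_{l=0}^{q-1}(\mathcal S\mathcal V)^l\,\mathcal S(\mathcal V-\mathcal V^\infty)\,(\mathcal S\mathcal V^\infty)^{q-1-l}
$$

and $\|\mathcal S\mathcal V\|\le1/2$. They show that column $\mu$ of $\mathcal LT$ is a tube of width at most $d-x-1$, plus a negligible error.

Finally, suppose that the orbits of $\zeta$ and $\zeta'$, with moduli $r$ and $r'$, come within a distance $y$. After a common rotation, $|r-r'e^{i\theta}|\le y$ and $|\zeta-\zeta'e^{i\theta}|\le y$ for some $\theta$. Then

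$$
|\zeta-\zeta'|\le y+r'|e^{i\theta}-1|\le y+|r'e^{i\theta}-r|+|r-r'|\le3y.
$$

If $|\zeta_\mu-\zeta_\nu|>6d$, the two orbits are thus more than $2d$ apart, and the two tubes are more than $x$ apart. Since $|\langle\psi_u|\psi_v\rangle|=e^{-|u-v|^2/2}$, their inner product $G_{\mu\nu}$ is negligible. ∎

### B. Fast products

The only dense operations above are the conjugations by $U^{\pm1}$. They can be reduced to convolutions.

**Lemma 3.** *After a precomputation with $\tilde O(N^{3/2})$ operations and $\tilde O(N)$ memory, the following holds for all integers $0\le s=\tilde O(\sqrt N)$ and $n<N_c$. The operator $D(\pm g_0n)$ can be applied with negligible error, in $\tilde O(s+1)$ operations, to any vector $v$ supported on $s^2\le j<(s+1)^2$.*

*Proof.* Let $\alpha=\pm g_0n\ne0$. By Eq. (8), we need the output only for $|\sqrt j-s|\le\gamma+x+1$.

The vector $\chi=D(\alpha)|s^2\rangle$ satisfies $(b-\alpha)^\dagger(b-\alpha)\chi=s^2\chi$, and its first component is $e^{-\alpha^2/2}(-\alpha)^{s^2}/\sqrt{(s^2)!}$. This three-term recurrence gives its components up to the end of the output range in $\tilde O(s^2+1)$ operations. We store the $\tilde O(s+1)$ components that lie in the output range or at most $2s$ below it. Summing over $s$ and $\alpha$ gives the stated cost of the precomputation. It also settles the case $s=0$.

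For $s\ge1$, associate with a vector the series $\hat v(\xi)=\sum_j\pi_j(s)v_j\xi^j$. Under this correspondence $b^\dagger/s$ acts as multiplication by $\xi$. Hence $v=h(b^\dagger/s)|s^2\rangle$, where

$$
h(\xi)=\sum_{l=0}^{2s}\frac{\pi_{s^2+l}(s)}{\pi_{s^2}(s)}\,v_{s^2+l}\,\xi^l .
$$

The identity $D(\alpha)b^\dagger=(b^\dagger-\alpha)D(\alpha)$ now gives

$$
\widehat{D(\alpha)v}\,(\xi)=h(\xi-\alpha/s)\,\hat\chi(\xi). \tag{20}
$$

We expand $h(\xi-\alpha/s)$ in its Taylor series in $\alpha/s$. Because $h$ has degree at most $2s$, the term of order $q$ has coefficient $\ell^1$ norm at most $(2\gamma)^q/q!$ times that of $h$. Each term takes $O(s)$ operations. The product in Eq. (20) is then a convolution of length $\tilde O(s)$, which we perform by fast Fourier transform (FFT).

Recovering the output requires division by $\pi_j(s)$. By Eq. (6), this amplifies errors by at most $e^{\tilde O(1)}$ in the output range. So $\tilde O(1)$ Taylor terms suffice. ∎

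A window of half-width $O(d)$ and radius at most $R$ contains $\tilde O(\sqrt N)$ phonon levels, which fall into $\tilde O(1)$ of the blocks in Lemma 3. Working column by column and then row by row, we can conjugate a matrix in such a window by $U^{\pm1}$ in $\tilde O(N)$ operations.

The maps $\mathcal V$ and $\mathcal L$ are sparse. By Eq. (16), summing frame elements over one circle, or taking inner products with them, amounts to $\tilde O(1)$ FFTs. The adjoints of all these steps have the same cost and widen windows by the same amounts.

Consequently, if $c$ is supported on one circle or on the wall, we can compute $Tc$ and $Gc$ in $\tilde O(N)$ operations with negligible error. We call this a *local product*. By Lemma 2(a), the components of $T^\dagger X$ on one circle or on the wall depend, up to a negligible error, only on the part of $X$ in one window. They cost the same as a local product.

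### C. Assembly and factorization

We first compute the entries of $G$ allowed by Lemma 2(b). Each rim column is obtained from its own local product.

On each interior circle, color the indices so that two indices of the same color are more than $12d$ apart. Greedy coloring needs $\tilde O(1)$ colors. For each color, apply $G$ to the indicator vector of that color. An interior row is within $6d$ of at most one index of the color, and all the others contribute negligibly to it. Each required entry can therefore be read off from the result.

In all we use $\tilde O(\sqrt N)$ local products, or $\tilde O(N^{3/2})$ operations. Taking the Hermitian part gives a matrix $\tilde G$ with $\tilde O(N)$ nonzero entries and negligible $\|\tilde G-G\|$. Since $G\ge0$ and $\|\tilde G-G\|\le\eta^2/2$, the matrix $\tilde G+\eta^2$ is positive definite. It therefore has a Cholesky factorization in any ordering.

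Cover the disk $|\zeta|\le\sqrt N$ with a square grid of cells of side $6d$. Each cell holds $\tilde O(1)$ unknowns, and an unknown outside the rim couples only to interior unknowns in its own or an adjacent cell. Order the unknowns outside the rim by nested dissection [14]. That is, split each square by a cross one cell thick, and eliminate the four quadrants recursively before the cross. Place the rim last.

Consider the elimination of the cross in a square that is $m$ cells wide. It involves only the cross, the cells bordering the square, and the interior rim unknowns inside the square. The last set lies in an annulus of thickness $2d$, so all three occupy $O(m)$ cells. This step takes $\tilde O(m^3)$ operations and $\tilde O(m^2)$ storage.

There are $\tilde O(N/m^2)$ squares of width $m$. Summing over dyadic $m=\tilde O(\sqrt N)$ gives $\tilde O(N^{3/2})$ operations and $\tilde O(N)$ storage. The final dense rim block has dimension $\tilde O(\sqrt N)$ and obeys the same bounds.

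The vector $t$ takes $\tilde O(\sqrt N)$ further local products, and the term $tt^\dagger$ is handled by the Sherman–Morrison formula. Applying $T$ in Eq. (18), one circle at a time, takes another $\tilde O(\sqrt N)$ local products. This gives $\mathcal M\sigma_0$ in $\tilde O(N^{3/2})$ operations.

A general right-hand side also requires $\mathcal J$. This consists of $O(p)$ sparse products, entrywise multiplications and conjugations on matrices with $\tilde O(N)$ rows. By Lemma 3 these take $\tilde O(N^2)$ operations. The proof of Theorem 1 is complete. ∎

A simpler method covers stronger damping. By Eqs. (10) and (11), $\rho_{\rm ss}$ is within $2^{-p}$ of a band matrix of norm at most 2. We may therefore use the entries of the band themselves as the unknowns $c$ in Eq. (18), with $\eta=\delta/8$, and the argument of Eq. (19) again gives residual $\delta$. The matrix $G$ then has short range on an $N\times w$ strip, and nested dissection takes $O(N_c^6Nw^2)$ operations. With $\delta$ and the other parameters fixed, this is $O(N^2)$ whenever $\Gamma(2n_{\rm th}+1)N=O(\sqrt N)$.

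### D. Optimality

We now prove Theorem 2. For its parameters, the two thermal dissipators have total norm $O(N^{-2})$, and $\lambda=O(1)$. Write $X_{nn'}$ for the cavity blocks of a matrix $X$, and let $\mathcal A_0$ be $\mathcal A$ at $E=0$.

*Conditioning.* Suppose that $\|\mathcal A_0X\|\le1$. The three blocks other than $X_{00}$ obey closed equations with damping at least $\frac12-O(N^{-2})$, so they have norm $O(1)$. The off-diagonal part of $X_{00}$ also has norm $O(1)$, because there $|j-j'|\ge1$ dominates the dissipators.

Let $y_j$ be the diagonal entries of $X_{00}$. Summing their equations from $0$ to $j$ gives

$$
\Gamma(j+1)\left[(N+1)y_{j+1}-Ny_j\right]=O(\sqrt N),\qquad j\le N-2.
$$

Hence $y_j=[N/(N+1)]^jy_0+O(\sqrt N/\Gamma)$. The bound on the trace then gives $y_0=O(\sqrt N/\Gamma)$, and so $\|X\|=O(N/\Gamma)=O(N^5)$.

Since $\|\mathcal A-\mathcal A_0\|\le2N^{-7}$, it follows that $\|X\|=O(N^5)\|\mathcal AX\|$ for all $X$. Together with $\|\mathcal AX\|=O(\sqrt N)\|\tilde{\mathcal L}X\|$, this proves $\|\tilde{\mathcal L}^{-1}\|=O(N^6)$. It also shows that $\rho_{\rm ss}$ is within $O(N^{-2})$ of the undriven steady state. That state has an empty cavity and phonon populations $\tau_j\propto[N/(N+1)]^j$, so $\tau_j\ge1/(eN)$.

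*Counting entries.* The equation for the block $\rho_{10}$ of $\rho_{\rm ss}$ has damping $\frac12-O(N^{-2})$ and source $-iE(\rho_{00}-\rho_{11})$. Thus $\|\rho_{10}\|=O(E)$. Fix a column $m\in[N/4,N/2]$ and put $u_j=\langle j|\rho_{10}|m\rangle/E$. For $|j-m|\le\sqrt m$ this equation reads

$$
\sqrt{j+1}\,u_{j+1}+\left(j-m-\tfrac i2\right)u_j+\sqrt j\,u_{j-1}=-\tau_m\delta_{jm}+O(N^{-2}). \tag{21}
$$

The case $j=m$ shows that one of the pairs $(u_m,u_{m+1})$ and $(u_m,u_{m-1})$ has norm $\Omega(N^{-3/2})$. We treat the first case. The second is the same with $j$ decreasing.

For $m<j\le m+\sqrt m$, set $v_j=(j-m)/\sqrt m$. Dividing Eq. (21) by $\sqrt m$ gives

$$
u_{j+1}+v_ju_j+u_{j-1}=O(N^{-1/2})\left(|u_{j-1}|+|u_j|\right)+O(N^{-5/2}).
$$

For $|v|\le1$, the expression $(|y|^2+|y'|^2+v\operatorname{Re}y\bar y')^{1/2}$ defines a norm on pairs, uniformly equivalent to the Euclidean one. The map $(y,y')\mapsto(y',-vy'-y)$ preserves it exactly.

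Let $a_j$ be this norm of $(u_j,u_{j+1})$ with $v=v_j$. Since $v_j-v_{j-1}=O(N^{-1/2})$, we obtain

$$
a_j\ge\left[1-O(N^{-1/2})\right]a_{j-1}-O(N^{-5/2}).
$$

Over $\sqrt m$ steps, $a_j$ therefore remains $\Omega(N^{-3/2})$. At least one of every two consecutive entries in this range has modulus $\Omega(EN^{-3/2})=\Omega(N^{-17/2})$. This gives $\Omega(\sqrt N)$ entries above $N^{-9}$ in each of $\Omega(N)$ columns, which proves Theorem 2. ∎

## V. CONCLUSION

We have given a preconditioner for the optomechanical Liouvillian whose accuracy is guaranteed in advance, including at zero temperature and in the presence of several limit cycles. At bounded $N_c$ and $\lambda$, it produces the steady state in $N^{3/2}\,\mathrm{polylog}(N/\delta)$ operations. For large $N$ this is less than the cost of a single iteration of the methods of Refs. [1,6]. In the worst case it matches the size of the output, up to logarithmic factors.

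The proof of Theorem 1 uses little about the cavity. It needs only that the cavity has finitely many levels and couples to $b+b^\dagger$ through a Hermitian operator, which may be taken diagonal. The theorem therefore holds for any finite-level open system coupled in this way, such as the dissipative quantum Rabi model. One takes $\gamma$ to be the norm of the coupling operator, and replaces the terms of Eq. (4) containing $\Delta$, $E$ and $\kappa$ by the norm of that system's own Liouvillian. Quadratic mechanical couplings are not covered.

Our results are asymptotic and assume exact arithmetic, and we have not implemented the method. The polynomial hidden in $\tilde O$ has not been optimized, and the regularization prescribed by the proof would require extended precision. We therefore make no claim of a speedup at the sizes treated in Ref. [1]. The method of Ref. [6] also applies to a much wider class of systems and depends more mildly on $N_c$. Locating the crossover, and reducing the dependence on $N_c$ and $\lambda$, remain open.
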